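\documentclass[11pt]{amsart}
\usepackage[left=3cm, right=3cm, top=3.5cm, bottom=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\hS}{\hat{S}}

\begin{document}

\title[A short proof of the Bochner type theorem]{A short proof of the
  Bochner type theorem for exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Garc\'ia-Ferrero, G\'omez-Ullate and Milson showed that exceptional
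  orthogonal polynomials always arise from the Hermite, Laguerre or
  Jacobi polynomials through finitely many Darboux transformations.
  Their proof rests on a detailed study of the poles of the differential
  operator, which includes a trivial monodromy theorem and a canonical
  form.  We give a short, self-contained proof that does without this
  study.  A descending chain argument supplies a non-zero,
  finite-dimensional space of operators in which the intertwiner is an
  eigenvector, and the leading coefficient of the intertwiner identifies
  the classical family.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exceptional orthogonal polynomial system is an orthogonal basis of a
weighted $\mathrm{L}^2$ space that consists of polynomial eigenfunctions
of a second-order differential operator, and whose degree sequence may
omit finitely many values.  The number $m$ of omitted degrees is called
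the \emph{codimension}.  For $m=0$ the only such systems are those of
Hermite, Laguerre and Jacobi \cite{Bochner,Lesky}.  For $m>0$ the
coefficients of the operator may have poles, and many more systems exist.

Families of codimension one were described in \cite{GKM09}.  Quesne
\cite{Quesne} related them to Darboux transformations, and Odake and
Sasaki \cite{OS} found families of every codimension.  G\'omez-Ullate,
Kamran and Milson \cite{GKM13} then conjectured that at most $m$ Darboux
transformations lead from a classical system to any given system of
codimension $m$.  Systems of Hermite type were treated in \cite{GGM} by
means of Oblomkov's theorem on monodromy-free potentials \cite{Oblomkov}.
The general case, with no bound on the number of steps, is the main
theorem of Garc\'ia-Ferrero, G\'omez-Ullate and Milson
\cite[Theorem~1.2]{GFGM}.

\begin{thm}\label{thm:main}
  For each exceptional orthogonal polynomial system there is a classical
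  orthogonal polynomial system that is carried to it by finitely many
  rational Darboux transformations.
\end{thm}

The classification of exceptional Jacobi polynomials \cite{Jacobi} is
built on this result, and it also enters the work of Casper and Yakimov on
the matrix Bochner problem \cite{CY}.  To our knowledge the only proof in
the literature is the original one.  Most of that proof
\cite[Sections~4 and~5]{GFGM} is an analysis of the operator
$T=pD^2+qD+r$ at its poles.  It determines the vanishing orders of the
invariant polynomials, expresses the codimension as a sum of local terms,
proves that the local monodromy is trivial, and then derives a canonical
form for $T$ from the criterion of Duistermaat and Gr\"unbaum \cite{DG}.

The purpose of this paper is to show that all of this analysis can be
left out.  Let $\cU$ be the largest $T$-invariant space of polynomials.
Three observations, each proved in a few lines, take its place.
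\begin{enumerate}
\item[i)] The space $\cU$ contains all multiples of some polynomial
  $f\neq0$, because a descending chain of subspaces of bounded codimension
  is eventually constant.
\item[ii)] Consequently $p^jf$ is a polynomial for every $j$, and so $p$
  is a polynomial.
\item[iii)] The form of the weight need not be known in advance.  Once an
  intertwiner has been found, multiplying the weight by the square of its
  leading coefficient gives a classical weight.
\end{enumerate}
The construction of the intertwiner also becomes shorter, since there is
no need to minimize its order.

The remaining ideas are not new.  The space $\cU$, the device of finding
the intertwiner as an eigenvector, and the raising of the classical
parameters come from \cite[Sections~4, 6 and~7]{GFGM}, where the
construction of the intertwiner is presented as an extension of
\cite{Oblomkov}.  The factorization of an intertwiner into first-order
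steps follows \cite{Oblomkov} and \cite[Section~3]{GFGM}.  Operators that
map all polynomials into a subspace containing an ideal are familiar from
the work of Cannings and Holland \cite{CH}; see \cite{BC} for related
constructions of intertwiners in several variables.  Everything we use is
proved below, apart from textbook facts about linear differential
equations and the classical polynomials.  We do not reprove the
supplementary structure theorems of \cite{GFGM}, and, like that paper, we
do not obtain the conjectured bound $m$.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:darboux}
factorizes intertwiners.  Observations i) and ii) are proved in
Section~\ref{sec:exop}.  In Section~\ref{sec:inter} we intertwine an
arbitrary exceptional operator, orthogonal or not, with a Bochner operator.
Section~\ref{sec:OPS} brings in the weight and proves
Theorem~\ref{thm:main}, in the more precise form of
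Theorem~\ref{thm:precise}.

\section{Preliminaries}\label{sec:prelim}

Write $\cP=\Cset[z]$, $\cQ=\Cset(z)$ and $D=d/dz$.  Let $\cP_k$ be the
space of polynomials of degree at most $k$, with $\cP_{-1}=\{0\}$.  The
symbol $O(\cdot)$ always refers to $z\to\infty$.  By an \emph{operator} we
mean an expression
\[ L=\sum_{j=0}^{\rho}a_jD^j,\qquad a_j\in\cQ. \]
Its action on a function is written $L[y]$, and juxtaposition denotes
composition.  The ring of operators has no zero divisors and admits right
division with remainder.  We record two standard facts.

\begin{prop}\label{prop:coeff}
  An operator of order at most $N$ is determined by its restriction to
  $\cP_N$.  An operator that maps $\cP$ into $\cP$ has polynomial
  coefficients.
\end{prop}
\begin{proof}
  Both claims follow by induction on $j$ from
  $L[z^j]=j!\,a_j+\sum_{i<j}a_iD^i[z^j]$.
\end{proof}

The \emph{degree} of an operator $L\neq0$ is the least integer $d$ such
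that $a_j=O(z^{j+d})$ for all $j$.  Writing $a_j=e_jz^{j+d}+O(z^{j+d-1})$,
we set
\[ \sigma_L(k)=\sum_j e_j\,k(k-1)\cdots(k-j+1). \]

\begin{prop}\label{prop:degree}
  If $L$ has degree $d$ and $y$ is a monic polynomial of degree $k$, then
  \[ L[y]=\sigma_L(k)z^{k+d}+O(z^{k+d-1}), \]
  and $\sigma_L(k)\neq0$ for all large $k$.
\end{prop}
\begin{proof}
  The formula holds term by term.  The $e_j$ are not all zero, so
  $\sigma_L$ is a non-zero polynomial.
\end{proof}

\section{Darboux transformations and intertwiners}\label{sec:darboux}

\begin{definition}
  Let $S$ and $\hS$ be second-order operators.  We call $S\mapsto\hS$ a
  \emph{rational Darboux transformation} if
  \[ S=BA+\lambda,\qquad \hS=AB+\lambda \]
  for some first-order operators $A,B$ and some $\lambda\in\Cset$.  A
  \emph{chain} is a finite sequence
  $T_0\mapsto T_1\mapsto\dots\mapsto T_n$ of such transformations.  The
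  factors $A,B$ of its $i$th step are denoted by $A_i,B_i$.
\end{definition}

Since $\hS A=AS$, every chain satisfies
$T_nA_n\cdots A_1=A_n\cdots A_1T_0$.  Conversely, every intertwining
relation gives rise to a chain.

\begin{prop}\label{prop:factor}
  Let $S,T$ be second-order operators, and suppose that $TL=LS$ for an
  operator $L\neq0$.  Then there are a chain $S=T_0\mapsto\dots\mapsto T_n$
  with $n\geq0$, a non-zero $b\in\cQ$ and a non-zero polynomial $h$ such
  that
  \[ T=b\,T_n\,b^{-1},\qquad L=b\,A_n\cdots A_1\,h(S). \]
  The $A_i$ can be chosen with polynomial coefficients.
\end{prop}
\begin{proof}
  We use induction on $\ord L$.  If $\ord L=0$, take $n=0$, $b=L$ and
  $h=1$.  Otherwise, the holomorphic solutions of $L[\phi]=0$ on a small
  generic disc form a non-zero finite-dimensional space, which $S$
  preserves because $LS=TL$.  Choose $\phi\neq0$ in this space with
  $S[\phi]=\lambda\phi$, and divide:
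  \[ L=Q(S-\lambda)+R,\qquad \ord R\leq1. \]
  If $R=0$, cancelling $S-\lambda$ gives $TQ=QS$, and the induction
  hypothesis applies to $Q$.

  If $R\neq0$, then $R$ has order one, since $R[\phi]=0$.  Let $A_1$ be $R$
  with its denominators cleared.  Dividing $L$ and $S-\lambda$ on the right
  by $A_1$ leaves remainders that lie in $\cQ$ and annihilate $\phi$, so
  they vanish.  Thus $L=L_1A_1$ and $S=B_1A_1+\lambda$.  For
  $T_1=A_1B_1+\lambda$ we find
  \[ TL_1A_1=L_1A_1S=L_1T_1A_1, \]
  whence $TL_1=L_1T_1$.  Apply the induction hypothesis to $L_1$, and use
  $h(T_1)A_1=A_1h(S)$.
\end{proof}

\begin{remark}\label{rem:gauge}
  In a chain with $n\geq1$, replacing $A_n,B_n$ by $bA_n,B_nb^{-1}$ changes
  the last operator from $T_n$ to $bT_nb^{-1}$.  The factor $b$ therefore
  requires no additional step.
\end{remark}

\section{Exceptional operators and their invariant polynomials}
\label{sec:exop}

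\begin{definition}
  A second-order operator
  \[ T=pD^2+qD+r,\qquad p,q,r\in\cQ, \]
  is \emph{exceptional} if it has a polynomial eigenfunction $y_k$ of
  degree $k$ for every sufficiently large $k$.  For such a $T$ we put
  \[ \cU=\{y\in\cP : T^j[y]\in\cP\text{ for all } j\geq0\}. \]
\end{definition}

Clearly $T[\cU]\subset\cU$.  The next two propositions contain all that we
need to know about an exceptional operator $T$.

\begin{prop}\label{prop:ideal}
  There is a non-zero polynomial $f$ such that $f\cP\subset\cU$.
\end{prop}
\begin{proof}
  The spaces
  \[ \cU_j=\{y\in\cP : T[y],\dots,T^j[y]\in\cP\},\qquad j\geq1, \]
  decrease, and their intersection is $\cU$.  All of them contain the span
  of the $y_k$, which has finite codimension in $\cP$.  Hence $\cU=\cU_J$
  for some $J$.  Let $g$ be a common denominator for the coefficients of
  $T,\dots,T^J$, and put $f=g^{2J+1}$.  For $y\in\cP$, the derivatives of
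  $fy$ of order at most $2J$ are divisible by $g$.  Therefore
  $fy\in\cU_J$.
\end{proof}

\begin{prop}\label{prop:pqr}
  The coefficient $p$ belongs to $\cP_2$, and $T$ has degree zero.
\end{prop}
\begin{proof}
  For every $j$, the operator $T^jf$ maps $\cP$ into $\cP$.  By
  Proposition~\ref{prop:coeff}, its leading coefficient $p^jf$ is a
  polynomial.  As $j$ is arbitrary, $p$ has no poles.  Next, $T[y_k]$ is a
  constant multiple of $y_k$ for all large $k$, so $T$ has degree zero by
  Proposition~\ref{prop:degree}.  In particular $p=O(z^2)$.
\end{proof}

We may thus write $q=q_1z+O(1)$ and $r=r_0+O(z^{-1})$ with
$q_1,r_0\in\Cset$.  The operator
\[ \tT=pD^2+q_1zD+r_0 \]
has polynomial coefficients and degree zero, and $\sigma_{\tT}=\sigma_T$.
Denote this common polynomial by $\sigma$.  By
Proposition~\ref{prop:degree},
\begin{equation}\label{eq:top}
  T[y]-\sigma(k)y=O(z^{k-1}),\qquad
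  \tT[y]-\sigma(k)y\in\cP_{k-1}\qquad\text{for } y\in\cP_k.
\end{equation}

\section{Construction of the intertwiner}\label{sec:inter}

\begin{definition}
  A \emph{Bochner operator} is a second-order operator of degree zero with
  polynomial coefficients.
\end{definition}

\begin{thm}\label{thm:inter}
  For every exceptional operator $T=pD^2+qD+r$ there are a Bochner operator
  $S=pD^2+sD+c$ and a non-zero operator $L$ that preserves each $\cP_k$,
  such that
  \begin{equation}\label{eq:TLLS}
    TL=LS.
  \end{equation}
  If $\rho$ is the order of $L$ and $a\in\cP$ is its leading coefficient,
  then
  \begin{equation}\label{eq:q}
    q=s+\rho p'-2p\,\frac{a'}{a}.
  \end{equation}
\end{thm}

Fix $f$ as in Proposition~\ref{prop:ideal}, and let $N=\deg f$.  We look
for $L$ in the vector space of operators
\[ \cV=\{L : \ord L\leq N\text{ and }
   L[\cP_k]\subset\cU\cap\cP_k\text{ for all }k\}. \]
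This space is non-zero, because it contains $fD^N$.  By
Proposition~\ref{prop:coeff}, its elements have polynomial coefficients
and it embeds in $\operatorname{End}(\cP_N)$, so its dimension is finite.

\begin{lem}\label{lem:A}
  For each $L\in\cV$ there is a unique $\cA(L)\in\cV$ such that
  \[ TL-L\tT=\cA(L)D. \]
\end{lem}
\begin{proof}
  Put $M=TL-L\tT$.  The terms of order $N+2$ cancel, so $\ord M\leq N+1$.
  For $y\in\cP_k$, write
  \[ M[y]=(T-\sigma(k))\big[L[y]\big]-L\big[(\tT-\sigma(k))[y]\big]. \]
  The first term belongs to $\cU$, because $L[y]\in\cU$.  It belongs to
  $\cP_{k-1}$ by \eqref{eq:top}, because $L[y]\in\cP_k$.  The second term
  belongs to $L[\cP_{k-1}]$, again by \eqref{eq:top}.  Hence
  \[ M[\cP_k]\subset\cU\cap\cP_{k-1},\qquad k\geq0. \]
  For $k=0$ this says that $M[1]=0$.  So $M=\cA(L)D$ for a unique operator
  $\cA(L)$, whose order is at most $N$.  Finally, since
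  $D[\cP_{k+1}]=\cP_k$, we have
  $\cA(L)[\cP_k]=M[\cP_{k+1}]\subset\cU\cap\cP_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
  The map $\cA:\cV\to\cV$ is linear, so it has an eigenvector $L\neq0$, say
  $\cA(L)=\gamma L$.  This is \eqref{eq:TLLS} with $S=\tT+\gamma D$.  Write
  $L=aD^\rho+\tilde aD^{\rho-1}+\cdots$, where $\tilde a=0$ if $\rho=0$.
  The coefficients of $D^{\rho+1}$ on the two sides of \eqref{eq:TLLS} are
  \[ 2pa'+p\tilde a+qa\qquad\text{and}\qquad \rho p'a+p\tilde a+sa. \]
  Equating them gives \eqref{eq:q}.
\end{proof}

\begin{example}\label{ex:laguerre}
  The codimension one Laguerre polynomials of \cite{GKM09} are
  eigenfunctions of
  \[ T=zD^2+\Big(\alpha+1-z-\frac{2z}{z+\alpha}\Big)D
     +\frac{z-\alpha}{z+\alpha},\qquad\alpha>0. \]
  Here $\cU=\{y\in\cP: y'(-\alpha)=y(-\alpha)\}$, and we may take
  $f=(z+\alpha)^2$.  The space $\cV$ is spanned by
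  \[ (z+\alpha)D^2-(z+\alpha+1)D\qquad\text{and}\qquad
     z(z+\alpha)D^2+\alpha(z+\alpha+1)D. \]
  These are eigenvectors of $\cA$ with $\gamma=\alpha-1$ and
  $\gamma=\alpha+1$, respectively, and $S=zD^2+(\gamma-z)D+1$.  For
  $\alpha\leq1$ the first choice gives a Laguerre operator whose weight
  $z^{\alpha-2}e^{-z}$ is not integrable.  One further step is therefore
  needed to deduce Theorem~\ref{thm:main}.
\end{example}

\section{Orthogonal polynomial systems}\label{sec:OPS}

The following definition is that of \cite[Section~7]{GFGM}.

\begin{definition}\label{def:OPS}
  Let $y_k$ be real polynomials with $\deg y_k=k$, given for all but
  finitely many $k\geq0$, that are eigenfunctions of a real second-order
  operator $T=pD^2+qD+r$.  They form an \emph{exceptional orthogonal
  polynomial system} on an open interval $I\subset\Rset$ if
  \begin{itemize}
  \item[(i)] the weight $W=p^{-1}\exp\int q/p$ is positive on $I$ and has
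    finite moments;
  \item[(ii)] for every $y\in\cP$, the product $ypW$ tends to zero at both
    ends of $I$;
  \item[(iii)] the $y_k$ span a dense subspace of $\mathrm{L}^2(I,W\,dz)$.
  \end{itemize}
\end{definition}

We call an operator \emph{classical on $I$} if a real affine change of
variable, multiplication by a non-zero real constant and addition of a
constant turn the operator and the interval into one of
\begin{align*}
  &D^2-2zD, && I=\Rset,\\
  &zD^2+(\alpha+1-z)D, && I=(0,\infty),\quad\alpha>-1,\\
  &(1-z^2)D^2+\big(\beta-\alpha-(\alpha+\beta+2)z\big)D,
    && I=(-1,1),\quad\alpha,\beta>-1.
\end{align*}
Its eigenpolynomials $\pi_k$, $k\geq0$, are then the Hermite, Laguerre or
Jacobi orthogonal polynomials, and their eigenvalues are distinct
\cite{Szego}.  We can now state Theorem~\ref{thm:main} precisely.

\begin{thm}\label{thm:precise}
  Let $\{y_k\}$ be an exceptional orthogonal polynomial system on $I$, with
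  operator $T$.  Then there is a chain of exceptional operators
  \[ C=T_0\mapsto T_1\mapsto\dots\mapsto T_n=T \]
  in which $C$ is classical on $I$.  Moreover, if $\pi_k$ are the
  orthogonal polynomials of $C$, there is an integer $d$ such that
  $A_n\cdots A_1[\pi_k]$ is a non-zero multiple of $y_{k+d}$ for all large
  $k$.
\end{thm}

The proof uses the well-known characterization of the classical weights by
Pearson's equation, which we include for completeness.

\begin{lem}\label{lem:pearson}
  Let $p\in\cP_2$ and $t\in\cP_1$ be real, with $p\neq0$, and let $I$ be an
  open interval.  Suppose that near each end of $I$ there is a non-zero
  solution of $pF'=tF$ such that $yF$ tends to zero at that end for every
  $y\in\cP$.  Then $pD^2+tD$ is classical on $I$.  In particular, all zeros
  of $p$ are real.
\end{lem}
\begin{proof}
  A finite end of $I$ must be a zero of $p$, since at any other finite
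  point $F$ has a non-zero limit.  The formulas for $F$ below hold up to a
  constant factor.

  If $\deg p=2$, then $F'/F=O(z^{-1})$, so $F$ cannot decay faster than
  every power of $z$.  Both ends are therefore finite, and we may assume
  that $I=(-1,1)$ and $p=1-z^2$.  Writing
  $t=\beta-\alpha-(\alpha+\beta+2)z$, we get
  $F=(1-z)^{\alpha+1}(1+z)^{\beta+1}$, and so $\alpha,\beta>-1$.

  If $\deg p=1$, we may assume that $p=z$ and $t=\alpha+1-\kappa z$, so
  that $F=|z|^{\alpha+1}e^{-\kappa z}$.  At least one end is infinite.
  Hence $\kappa\neq0$, and we may rescale to $\kappa=1$.  Then $-\infty$ is
  not an end, so $I=(0,\infty)$ and $\alpha>-1$.

  If $\deg p=0$, we may assume that $p=1$, and $I=\Rset$.  The function
  $F=\exp\int t$ decays at both ends only if $t$ has negative slope.  We
  may then normalize to $t=-2z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
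  Take $S=pD^2+sD+c$, $L$, $\rho$ and $a$ from Theorem~\ref{thm:inter}.
  For $j\geq0$ define
  \[ S_j=pD^2+s_jD+c_j,\qquad s_j=s+jp',\qquad c_0=c,\quad
     c_{j+1}=c_j+s_j'. \]
  Each $c_j$ is a constant, because $s_j\in\cP_1$.  We show that $C=S_\rho$
  has the required properties.

  \smallskip
  Claim 1: $C$ is classical on $I$.  Let a bar denote conjugation of the
  coefficients of a polynomial.  By \eqref{eq:q},
  $s_\rho/p=q/p+2a'/a$.  As $p$ and $q$ are real, it follows that
  \[ F=a\bar a\,pW\qquad\text{satisfies}\qquad pF'=tF,\quad
     t=\tfrac12(s_\rho+\bar s_\rho). \]
  By Definition~\ref{def:OPS}(ii), $yF$ tends to zero at both ends of $I$
  for every $y\in\cP$.  So $pD^2+tD$ is classical on $I$, by
  Lemma~\ref{lem:pearson}.  It remains to check that $s_\rho=t$.  With
  $u=a/\bar a$ we have
  \[ s_\rho-\bar s_\rho=2p\,u'/u. \]
  The left side is a polynomial, so every zero or pole of $u$ is a zero of
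  $p$, and is therefore real.  But $|u|=1$ on $\Rset$.  Hence $u$ is
  constant and $s_\rho=\bar s_\rho$.

  \smallskip
  Claim 2: there is a chain from $C$ to $T$.  If $\rho=0$, then $L$ is a
  constant because it preserves $\cP_0$.  In that case $T=S=C$ and the
  theorem is trivial, so assume that $\rho\geq1$.  With $E_j=pD+s_j$ we
  have
  \[ S_{j+1}=DE_j+c_j,\qquad S_j=E_jD+c_j. \]
  Thus $C=S_\rho\mapsto\dots\mapsto S_0=S$ is a chain.  Continue it by the
  chain that Proposition~\ref{prop:factor} attaches to $TL=LS$, and absorb
  the factor $b$ into the last step of the combined chain, as in
  Remark~\ref{rem:gauge}.  The result is a chain
  $C=T_0\mapsto\dots\mapsto T_n=T$.

  \smallskip
  Claim 3: the chain acts on the polynomials as stated.  Put
  $K_i=A_i\cdots A_1$, so that $T_iK_i=K_iC$.  For $i<n$, the operator
  $K_i$ has polynomial coefficients by construction.  So does
  \[ K_n\,h(C)=LE_0\cdots E_{\rho-1}, \]
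  where $h$ is the polynomial of Proposition~\ref{prop:factor}, and $h(C)$
  multiplies $\pi_k$ by a non-zero constant when $k$ is large.  Hence, for
  each $i\leq n$ and all large $k$, the function $K_i[\pi_k]$ is a
  polynomial eigenfunction of $T_i$.  By Proposition~\ref{prop:degree}, its
  degree is $k+d_i$, where $d_i$ is the degree of $K_i$.  In particular,
  every $T_i$ is exceptional.

  Finally, by \eqref{eq:top}, an eigenpolynomial of $T$ of degree $k$ has
  eigenvalue $\sigma(k)$.  The polynomial $\sigma$ is not constant, since
  the $K_n[\pi_k]$ have distinct eigenvalues.  For large $k$ we therefore
  have $\sigma(k)\neq\sigma(j)$ whenever $0\leq j<k$, so the difference of
  two monic eigenpolynomials of degree $k$ must vanish.  It follows that
  $K_n[\pi_k]$ is a non-zero multiple of $y_{k+d_n}$ for all large $k$.
\end{proof}

\begin{remark}
  Claim 1 also shows that $a$ is real up to a constant factor, and that the
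  weight of $C$ is proportional to $a^2W$.  We thus recover the fact that
  $W$ is a classical weight divided by the square of a real polynomial.
  The completeness condition (iii) of Definition~\ref{def:OPS} was not
  used.
\end{remark}

\end{document}
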